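\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\epsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathbb T}

\title[Kato's criterion at Onsager's critical regularity]{Kato's criterion at Onsager's critical regularity without hypotheses at the wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the inviscid limit of Leray--Hopf solutions with the no-slip condition in three dimensions. We prove that Kato's condition is equivalent to the absence of anomalous dissipation under an Onsager-critical bound on the increments below the length $\nu^{1-\beta}d^{\beta}$, where $d$ is the distance to the wall and $\beta>1/4$. Nothing is assumed about the pressure, or about the velocity in the viscous sublayer, and Prandtl layers are allowed. Steady forced flows show that the result fails for $\beta=1/4$, and that interior smoothness alone does not suffice. Under the uniform Besov bound of Chen, Liang and Wang, and even at the endpoint exponent $1/3$, Kato's condition holds automatically.
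\end{abstract}

\maketitle

\section{Introduction}

Let $\om$ be a bounded Lipschitz domain in $\mathbb R^3$, or the channel $\T^2\times(0,1)$ with $\T=\mathbb R/2\pi\mathbb Z$. We consider the Navier--Stokes equations
\begin{equation}\label{ns}
\left\{\begin{aligned}
&\p_tu^\nu+\dv(u^\nu\otimes u^\nu)+\na P^\nu=\nu\Delta u^\nu+f^\nu,\qquad \dv u^\nu=0,\\
&u^\nu|_{\p\om}=0,\qquad u^\nu(\cdot,0)=u_0^\nu,
\end{aligned}\right.
\end{equation}
and their formal limit as $\nu\to0$, the Euler equations
\begin{equation}\label{eu}
\p_tu+\dv(u\otimes u)+\na P=f,\qquad \dv u=0,\qquad u\cdot n|_{\p\om}=0 .
\end{equation}
Write $d(x)=\operatorname{dist}(x,\p\om)$, $\om^h=\{d>h\}$ and $\Ga_h=\om\setminus\om^h$, and let
\[
\D_\nu(U)=\nu\int_0^T\!\!\int_U|\na u^\nu|^2\,dxdt
\]
be the dissipation in a set $U$. Kato \cite{Kato} proved that, as long as \eqref{eu} has a smooth solution, $u^\nu$ converges to it in the energy norm if and only if
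\begin{equation}\label{kato}
\lim_{\nu\to0}\D_\nu(\Ga_{c\nu})=0 .
\end{equation}
In that case $\D_\nu(\om)\to0$ as well.

Without a smooth Euler solution, some regularity of $u^\nu$ must replace it. The natural threshold is Onsager's exponent $1/3$, above which weak Euler solutions conserve energy \cite{CET,DR,CCFS}. Bardos, Titi and Wiedemann \cite{BTW} and Drivas and Nguyen \cite{DN} excluded anomalous dissipation by combining interior regularity with control of the velocity and the pressure near the wall. At the critical exponent the layer in \cite{DN} has width $\nu^{3/4}$. Chen, Liang and Wang \cite{CLW} reached Kato's width. For $C^2$ domains and $f^\nu=0$, they assume that
\begin{gather}
u^\nu\text{ is bounded in }L^3(0,T;B_3^{\alpha,\infty}(\om^\nu))\text{ for some }\alpha>\tfrac13,\label{clw1}\\
u^\nu\text{ is bounded in }L^4(0,T;L^\infty(\Ga_{4\nu})),\quad P^\nu\text{ is bounded in }L^2(0,T;L^\infty(\Ga_{4\nu})).\label{clw2}
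\end{gather}
They conclude that \eqref{kato} with $c=4$ implies $\D_\nu(\om)\to0$ and subsequential convergence to a weak Euler solution. More recently Bardos, Boutros and Titi \cite{BBT} dispensed with pressure hypotheses, for Navier boundary conditions and under uniform H\"older bounds up to the wall.

The purpose of this paper is to remove \eqref{clw2}, to replace \eqref{clw1} by a critical condition that may degenerate at the wall, and to show that some control of this degeneration is necessary. Table \ref{tab} compares the sufficient conditions for $\D_\nu(\om)\to0$.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
&regularity of $u^\nu$&bounds near the wall&dissipation condition\\ \hline
\cite{DN}&uniform, $\alpha=\frac13$ ($c_0$ class)&$u^\nu$ and $P^\nu$&layer $\nu^{3/4}$, with a rate\\ \hline
\cite{CLW}&uniform, $\alpha>\frac13$&$u^\nu$ and $P^\nu$&layer $O(\nu)$\\ \hline
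Theorem \ref{A}&critical, scaled by $d$&none&layer $O(\nu)$\\ \hline
Theorem \ref{B}&uniform, $\alpha=\frac13$ ($c_0$ class)&none&none\\ \hline
\end{tabular}\medskip
\caption{Hypotheses that exclude anomalous dissipation}\label{tab}
\end{table}

We now fix the setting. Let $H$ be the space of divergence-free fields in $L^2(\om)$ that are tangent to $\p\om$. Equations are understood weakly, with compactly supported divergence-free test fields. A Leray--Hopf solution belongs to $C_w([0,T];H)\cap L^2(0,T;H^1_0)$ and satisfies
\begin{equation}\label{ei}
\frac12\|u^\nu(t)\|_2^2+\nu\int_0^t\|\na u^\nu\|_2^2\le\frac12\|u_0^\nu\|_2^2+\int_0^t\langle f^\nu,u^\nu\rangle,\qquad 0\le t\le T.
\end{equation}
Throughout, $u^\nu$ is a sequence of such solutions, extended by zero outside $\om$. As in \cite{Kato}, we assume
\begin{equation}\label{data}
u_0^\nu\to u_0\ \text{ in }H,\qquad f^\nu\to f\ \text{ in }L^1(0,T;L^2(\om)).
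\end{equation}
In particular $\sup_t\|u^\nu\|_2$ and $\D_\nu(\om)$ are bounded.

Put $\delta_yg=g(\cdot+y)-g$ and $[g]_{\alpha,U}=\sup_y|y|^{-\alpha}\|\delta_yg\|_{L^3(U\cap(U-y))}$. The latter is the seminorm of $B_3^{\alpha,\infty}(U)$. The local third-order structure function and the maximal energy flux below the scale $\lambda$ are
\[
S_\ell u(x)=\frac1{|B_\ell|}\int_{|y|<\ell}|\delta_yu(x)|^3\,dy,\qquad \Pi_\lambda u(x)=\sup_{0<\ell\le\lambda}\frac{S_\ell u(x)}{\ell}.
\]
Given $a>0$ and $\beta\in(0,1)$, set
\[
\lambda_\nu(x)=\nu^{1-\beta}d(x)^\beta,\qquad \F_\nu(\eps)=\int_0^T\!\!\int_{\om^{a\nu}}\Pi_{\eps\lambda_\nu(x)}u^\nu(x,t)\,dxdt .
\]
For $\beta=\frac14$, $\lambda_\nu$ is the Kolmogorov length of an eddy of size $d$ and unit speed. Our main result is the following.

\begin{theorem}\label{A}
Let $0<a<c$ and $\frac14<\beta<1$. Assume that
\begin{equation}\label{H}
\lim_{\eps\to0}\ \limsup_{\nu\to0}\ \F_\nu(\eps)=0 .
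\end{equation}
Then
\begin{equation}\label{loc}
\lim_{K\to\infty}\ \limsup_{\nu\to0}\ \D_\nu(\om^{K\nu})=0 .
\end{equation}
Moreover, $\D_\nu(\om)\to0$ if and only if Kato's condition \eqref{kato} holds.
\end{theorem}

\begin{corollary}\label{cor}
Let $\frac13<\alpha<1$, $0\le\gamma<\frac{3\alpha-1}4$ and $c>1$. Assume that
\begin{equation}\label{bes}
\Big(\int_0^T[u^\nu]_{\alpha,\om^h}^3\,dt\Big)^{1/3}\le M\,h^{\frac13-\alpha}\Big(\frac h\nu\Big)^{\gamma}\qquad\text{for all }h\ge\nu .
\end{equation}
Then the conclusions of Theorem \ref{A} hold. If $\gamma=0$, a subsequence of $u^\nu$ converges in $L^3(0,T;L^3_{\rm loc}(\om))$ to a weak solution of \eqref{eu}.
\end{corollary}

\begin{remark}
Condition \eqref{clw1} implies \eqref{bes} with $\gamma=0$, but it is much more restrictive. A boundary layer with unit slip and thickness $\delta\ge\nu$ has seminorm of order $\delta^{1/3-\alpha}$ on $\om^\nu$. So \eqref{clw1} excludes Prandtl layers. On the other hand, \eqref{bes} holds as soon as $|u^\nu|+d\,|\na u^\nu|\le C$, which allows layers of every thickness. For $\gamma>0$ even the interior seminorms may diverge.
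\end{remark}

When the regularity is uniform, as in \eqref{clw1}, no further hypothesis is needed.

\begin{theorem}\label{B}
Let $\om$ be a bounded $C^2$ domain. Assume that there are $h_\nu\to0$ and a bounded function $\varpi$ with $\varpi(0+)=0$ such that
\begin{equation}\label{c0}
\int_0^T\|\delta_yu^\nu\|^3_{L^3(\om^{h_\nu}\cap(\om^{h_\nu}-y))}\,dt\le|y|\,\varpi(|y|)\qquad\text{for all }\nu\text{ and }y.
\end{equation}
Then $\D_\nu(\om)\to0$. A subsequence of $u^\nu$ converges in $L^\infty(0,T;L^2(\om))$ and in $L^3(0,T;L^3_{\rm loc})$ to a weak solution $u$ of \eqref{eu}. This solution has a pressure in $L^1(0,T;L^{3/2}(\om))$, and
\begin{equation}\label{bal}
\frac12\|u(t)\|_2^2=\frac12\|u_0\|_2^2+\int_0^t\langle f,u\rangle\qquad\text{for all }t\in[0,T].
\end{equation}
\end{theorem}

\begin{remark}
Thus both \eqref{clw2} and \eqref{kato} can be deleted from the main theorem of \cite{CLW}. The proof rests on an energy conservation theorem in the critical class of \cite{CCFS}, with no boundary or pressure assumption (Proposition \ref{ons}). Earlier results of this kind require more regularity, namely $C^\alpha(\overline\om)$ with $\alpha>\frac13$ in \cite{BT} and $B^{1/3}_{3,1}$ in \cite{Hu1}, or an additional condition near the wall \cite{BTW,DN,RRS,Hu2,DI}.
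\end{remark}

One would like Kato's criterion to hold under purely interior regularity. For the forces allowed by \eqref{data} this is false, and the exponent $\frac14$ in Theorem \ref{A} is sharp.

\begin{theorem}\label{C}
In the channel there are $\nu_N\to0$ and smooth steady solutions $(u^N,P^N)$ of \eqref{ns}, with viscosities $\nu_N$ and forces $f^N$, such that:
\begin{enumerate}
\item $u^N$ and $f^N$ converge in $L^p(\om)$ for every $p<\infty$, and $u^N,P^N$ are uniformly bounded;
\item on each compact subset of $\om$, $u^N$ is independent of $N$ for large $N$;
\item $u^N\equiv0$ in $\Ga_{h_N}$, where $h_N=2^{-N-1}$ and $\nu_N\le h_N^N$;
\item condition \eqref{H} holds with $\beta=\frac14$ and any $a>0$;
\item $\nu_N\|\na u^N\|_2^2\ge3\pi^2/16$.
\end{enumerate}
\end{theorem}

\begin{remark}
The force is essential in our example. An unforced one would exhibit anomalous dissipation for the unforced equations, and we leave that case open. We also do not know whether \eqref{kato} can fail under \eqref{H} with $\beta>\frac14$, or whether the range of $\gamma$ in Corollary \ref{cor} is optimal.
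\end{remark}

Let us describe the proof of Theorem \ref{A}. The papers \cite{DN,CLW} follow the energy of the mollified field $\bar u$, which feels the pressure at the wall. We follow the energy of $u-\bar u$, whose balance was used in the interior by De Rosa, Drivas, Inversi and Isett \cite{DDII} to locate the dissipation at the Kolmogorov scale. For a radial mollifier the harmonic part of the pressure drops out, so the equation for $u-\bar u$ is local. Transport by large velocities is handled with cut-offs that move with the mean flow, as in \cite{Va}, and with a mollification length that depends on time. This gives \eqref{loc}. It remains to pass from $\Ga_{c\nu}$ to $\Ga_{K\nu}$, where no parameter is small. For this we blow up at the scale $\nu$ and use unique continuation.

Section \ref{s2} collects the tools. Section \ref{s3} estimates the unresolved dissipation, and Section \ref{s4} treats unique continuation. Theorem \ref{A} and its corollary are proved in Section \ref{s5}, Theorem \ref{B} in Section \ref{s6}, and Theorem \ref{C} in Section \ref{s7}.

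\section{Preliminaries}\label{s2}

\subsection{Commutator estimates}
Let $\eta\ge0$ be a radial mollifier supported in the unit ball, and let $\bar g=\bar g_\ell=g*\eta_\ell$. For a divergence-free field $u$ put
\[
w=u-\bar u,\qquad R=\overline{u\otimes u}-\bar u\otimes\bar u .
\]
As in \cite{CET}, these quantities, as well as $\na\bar u$ and $\na R$, can be written as averages of increments. H\"older's inequality gives the pointwise bound
\begin{equation}\label{com}
|w|^3+|\ell\na\bar u|^3+|R|^{3/2}+|\ell\na R|^{3/2}\le CS_\ell u .
\end{equation}
Let $B$ be a ball of radius $r\ge\ell$, and let $u_B$ be the mean of $u$ on $B$. Poincar\'e's inequality for $\bar u$ and \eqref{com} give
\begin{equation}\label{poi}
\int_B|u-u_B|^3\le C(r/\ell)^3\int_BS_\ell u .
\end{equation}

We say that $u\in L^2(0,T;H^1(O))$ has \emph{integrable flux} in the open set $O$ if, for each $O'\Subset O$, we have $\Pi_\lambda u\in L^1(O'\times(0,T))$ for some $\lambda>0$. In that case
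\begin{equation}\label{van}
\lim_{\ell\to0}\frac1\ell\int_0^T\!\!\int_{O'}S_\ell u=0 .
\end{equation}
Indeed, interpolation between $L^2$ and $L^6$ gives $\ell^{-1}\int_{O'}S_\ell u(t)\le C\ell^{1/2}\|u(t)\|_{H^1}^3$ for a.e.\ $t$, and dominated convergence applies.

\subsection{Pressure estimates}
Let $\Phi=1/(4\pi|x|)$ and $\Phi_\ell=\Phi-\Phi*\eta_\ell$. By the mean value property, $\Phi_\ell$ is supported in $\{|x|\le\ell\}$. Define
\[
Q_\ell g=\curl\curl(\Phi_\ell*g)=g-\bar g+\na\dv(\Phi_\ell*g).
\]
This operator annihilates gradients, and $Q_\ell u=w$. It has a bounded symbol and range of dependence $\ell$, and $\|\na\Phi_\ell\|_1=C\ell$. Hence, for a ball $B$ of radius $r\ge\ell$ and its concentric dilates,
\begin{equation}\label{Q}
\|Q_\ell g\|_{L^2(4B)}\le C\min\big\{\|g\|_{L^2(5B)},\ \ell\|\na g\|_{L^2(5B)}\big\}.
\end{equation}

\begin{lemma}\label{pres}
The function $q=\p_i\p_j\Phi_\ell*(u_iu_j)$ satisfies $\int_{4B}|q|^{3/2}\le C\int_{5B}S_{2\ell}u$.
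\end{lemma}

\begin{proof}
Since $\dv u=0$, subtracting the constant $u(x)$ from $u$ does not change $q$. The Calder\'on--Zygmund inequality therefore gives $\int_{B(x,\ell)}|q|^{3/2}\le C\ell^3S_{2\ell}u(x)$. Integrate over $x\in5B$.
\end{proof}

\subsection{Regularity and unique continuation}
If $g$ is harmonic and $r_1=r_0^\theta r_2^{1-\theta}$ with $0<\theta<1$, expansion in spherical harmonics gives the three-ball inequality
\begin{equation}\label{3b}
\|g\|_{L^2(B_{r_1})}\le\|g\|^\theta_{L^2(B_{r_0})}\|g\|^{1-\theta}_{L^2(B_{r_2})} .
\end{equation}
We also use two published theorems. The first extends the criterion of \cite{CKN} to distributional pressures.

\begin{theorem}[{\cite[Theorem 1]{CLM}}]\label{clm}
Let $v\in L^\infty_tL^2_x\cap L^2_tH^1_x$ and a distribution $p$ solve the unforced Navier--Stokes equations with $\nu=1$ in a cylinder. Let $\langle\dv(pv)\rangle$ be the limit of $\dv(pv)$ under space-time mollification of both factors, the time scale being sent to zero first. Assume that
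\[
\mathcal M=-\p_t|v|^2+\Delta|v|^2-2|\na v|^2-\dv(|v|^2v)-2\langle\dv(pv)\rangle\ge0 .
\]
Then $v$ is bounded near each point $(x_0,t_0)$ at which $r^{-1}\int_{t_0-r^2}^{t_0+r^2}\int_{B(x_0,r)}|\na v|^2\to0$ as $r\to0$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.1]{ESS}}]\label{ess}
Let $\omega\in W^{2,1}_2(B_r\times(t_0-\tau,t_0))$ satisfy $|\p_t\omega-\Delta\omega|\le C(|\omega|+|\na\omega|)$ and vanish to infinite order at $(0,t_0)$. Then $\omega(\cdot,t_0)=0$ in $B_r$.
\end{theorem}

\subsection{Compactness}
\begin{lemma}\label{cpt}
Assume that $\lim_{\ell\to0}\limsup_{\nu\to0}\int_0^T\!\int_US_\ell u^\nu=0$ for every $U\Subset\om$. Then a subsequence of $u^\nu$ converges in $C_w([0,T];H)$ and in $L^3(0,T;L^3_{\rm loc})$ to a weak solution of \eqref{eu} with datum $u_0$.
\end{lemma}

\begin{proof}
By \eqref{ns} and \eqref{ei}, the functions $\langle u^\nu(t),\phi\rangle$ are equicontinuous for every test field $\phi$. So a subsequence converges in $C_w([0,T];H)$. For fixed $\ell$, the mollified fields then converge boundedly and pointwise. Together with \eqref{com}, this gives convergence in $L^3(0,T;L^3_{\rm loc})$, and we can pass to the limit in the equation.
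\end{proof}

\section{Regularization and unresolved energy balance}\label{s3}

In this section $\nu$ is fixed and we omit the superscript.

\begin{lemma}[Unresolved energy balance]\label{leb}
Let $u$ be a Leray--Hopf solution and $O\subset\om$, or let $u\in L^2(0,T;H^1(O))\cap L^3(O\times(0,T))$ be an unforced solution in $O$. Assume that $u$ has integrable flux in $O$. Let $\phi$ be Lipschitz in $t$, smooth in $x$, and supported at distance greater than $\ell$ from $\p O$. Then, for a.e.\ $t_1<t_2$,
\begin{equation}\label{id}
\begin{aligned}
\Big[\int\phi\frac{|w|^2}2\Big]_{t_1}^{t_2}+\nu\int_{t_1}^{t_2}\!\!\int\phi|\na w|^2
&=\int_{t_1}^{t_2}\!\!\int\frac{|w|^2}2\big(\p_t\phi+u\cdot\na\phi+\nu\Delta\phi\big)+q\,w\cdot\na\phi\\
&\quad+\int_{t_1}^{t_2}\!\!\int\phi\,w\cdot\big(\dv R-w\cdot\na\bar u+Q_\ell f\big).
\end{aligned}
\end{equation}
For Leray--Hopf solutions this holds for all $0\le t_1<t_2\le T$.
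\end{lemma}

\begin{proof}
Applying $Q_\ell$ to the equation gives
\[
\p_tw+u\cdot\na w+w\cdot\na\bar u-\dv R+\na q=\nu\Delta w+Q_\ell f .
\]
Mollify this at a second scale $\ell'$, indicated by a prime. The field $w'$ is absolutely continuous in time, so we may multiply by $\phi w'$ and integrate. On the support of $\phi$ we have $u,w,\na\bar u\in L^3$, $q,\na R\in L^{3/2}$ and $\na w\in L^2$. Hence, as $\ell'\to0$, we obtain the terms of \eqref{id} and the limit of
\[
\iint\phi\,\big((u\otimes w)'-u'\otimes w'\big):\na w' .
\]
This is at most $\frac C{\ell'}\iint_{\operatorname{supp}\phi}(S_{\ell'}u+S_{\ell'}\bar u)$, which tends to zero by \eqref{van} and the smoothness of $\bar u$ in $x$.
\end{proof}

The next estimate involves neither the pressure nor a cubic norm of the velocity itself.

\begin{proposition}[Dissipation in a ball]\label{ball}
Let $u$ be a Leray--Hopf solution and $B=B(x_0,r)$ with $5B\subset\om$. Let $0<\lambda\le r$ and $A\ge1$. Put $\sigma_B(g)=\sup_{\ell\le\lambda}\|Q_\ell g\|_{L^2(4B)}$ and
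\begin{gather*}
F_B=\int_0^T\!\!\int_{5B}\Pi_{2\lambda}u,\qquad H_B=\frac\nu{r^2}\int_0^T\!\!\int_{5B}|u|^2,\qquad \mathcal R_B=\nu\int_0^T\!\!\int_B|\na\bar u_\lambda|^2,\\
E_B=\sigma_B(u_0)^2+\int_0^T\sigma_B(f)\,\|u\|_{L^2(5B)}\,dt .
\end{gather*}
Then, with an absolute constant $C$,
\[
\D_\nu(B)\le C\Big(\mathcal R_B+F_B+A^{2/3}H_B^{1/3}F_B^{2/3}+\Big(\frac1A+\frac{\lambda^2}{r^2}\Big)\D_\nu(5B)+E_B\Big).
\]
\end{proposition}

\begin{proof}
We may assume $F_B<\infty$, so that $u$ has integrable flux in $5B$.

\emph{Step 1: a partition of the time interval.}
Let $U(t)$ be the mean of $u$ over $4B$, extended by zero outside $[0,T]$. It is bounded. Set $\tau_*=A\lambda^2/\nu$ and
\[
\tau(t)=\sup\Big\{s\le\tau_*:\ \int_{t-s}^{t+s}|U|\le r\Big\}.
\]
The function $\tau$ is $1$-Lipschitz and has a positive lower bound. Where $\tau<\tau_*$, the maximal function of $|U|$ is at least $r/(2\tau)$. The Hardy--Littlewood theorem therefore gives
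\begin{equation}\label{hl}
\int_{\{\tau<\tau_*\}}\tau^{-2}\,dt\le\frac C{r^2}\int|U|^2dt\le\frac{CH_B}{\nu r^3}.
\end{equation}
Let $t_0=0$, $\tau_k=\tau(t_k)$ and $t_{k+1}=t_k+\tau_k/4$, and put
\[
I_k=[t_k,t_{k+1}]\cap[0,T],\qquad I_k^*=[t_k-\tau_k/4,t_{k+1}]\cap[0,T].
\]
On $I_k^*$ we have $\frac34\tau_k\le\tau\le\frac54\tau_k$. Hence the intervals $I_k^*$ have bounded overlap. Call $k$ \emph{short} if $\tau_k<\tau_*/2$, and then set $\ell_k=(\nu\tau_k/A)^{1/2}$. Otherwise set $\ell_k=\lambda$. In both cases $\ell_k\le\lambda$ and $\ell_k^2/\tau_k\le2\nu/A$.

\emph{Step 2: the unresolved part.}
Apply \eqref{id} on $I_k^*$ with $\ell=\ell_k$ and
\[
\phi=\psi(t)\,\varphi\Big(x-x_0-\int_{t_k}^tU\Big).
\]
Here $\varphi$ is a standard cut-off, equal to $1$ on $B_{2r}$ and supported in $B_{3r}$. The function $\psi$ grows linearly from $0$ at $t_k-\tau_k/4$ to $1$ at $t_k$, and then stays constant. Since $|\int_{t_k}^tU|\le r$ on $I_k^*$, the function $\phi$ is supported in $4B$ and equals $1$ on $B\times I_k$. Moreover,
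\[
|\p_t\phi+u\cdot\na\phi+\nu\Delta\phi|\le C\big(\tau_k^{-1}+\nu r^{-2}+r^{-1}|u-U|\big).
\]
By \eqref{Q}, at each time,
\[
(\tau_k^{-1}+\nu r^{-2})\int_{4B}|w|^2\le C\Big(\frac1A+\frac{\lambda^2}{r^2}\Big)\nu\int_{5B}|\na u|^2 .
\]
By \eqref{com}, \eqref{poi} and Lemma \ref{pres}, the integrals over $4B$ of
\[
r^{-1}|u-U||w|^2,\qquad r^{-1}|q||w|,\qquad |w||\na R|,\qquad |w|^2|\na\bar u|
\]
are each at most $C\ell_k^{-1}\int_{5B}S_{2\ell_k}u\le C\int_{5B}\Pi_{2\lambda}u$. The force contributes at most $C\sigma_B(f)\|u\|_{L^2(5B)}$. An initial term appears only if $0\in I_k^*$, and it is at most $\sigma_B(u_0)^2$. Summing over $k$, we obtain
\[
\sum_k\nu\int_{I_k}\!\int_B|\na(u-\bar u_{\ell_k})|^2\le C\Big(F_B+\Big(\frac1A+\frac{\lambda^2}{r^2}\Big)\D_\nu(5B)+E_B\Big).
\]

\emph{Step 3: the resolved part.}
The indices that are not short contribute at most $\mathcal R_B$ to $\sum_k\nu\int_{I_k}\int_B|\na\bar u_{\ell_k}|^2$. By \eqref{com} and H\"older's inequality, the short ones contribute at most
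\[
C\Big(\sum_{k\text{ short}}\nu^3r^3|I_k|\,\ell_k^{-4}\Big)^{1/3}F_B^{2/3}.
\]
For short $k$ we have $\ell_k^{-4}=A^2\nu^{-2}\tau_k^{-2}$, and $\tau<\tau_*$ on $I_k$. By \eqref{hl}, the sum in parentheses is at most $CA^2H_B$.
\end{proof}

\section{Unique continuation out of the Kato layer}\label{s4}

In this section the viscosity is $1$ and $I=(0,1)$. For a cut-off $\chi(x)$ we write $\mathcal Bv=\curl\Phi*(\chi\curl v)$. If $\dv v=0$, then $v-\mathcal Bv$ is harmonic in the interior of $\{\chi=1\}$.

The combination of partial regularity with Theorem \ref{ess} goes back to \cite{ESS}. The difficulty here is that neither the pressure nor the norm in $L^\infty_tL^2_x$ is controlled.

\begin{proposition}\label{uc}
Let $O$ be open and connected. Let $v\in L^2(I;H^1(O))$ be an unforced Navier--Stokes solution with integrable flux in $O$. If $v=0$ in $B\times I$ for some ball $B\subset O$, then $v\equiv0$.
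\end{proposition}

\begin{proof}
By connectedness it suffices to consider concentric balls $B_\rho\subset B_r\Subset O$ with $0<\rho<r$ and $v=0$ in $B_\rho\times I$, and to show that $v$ vanishes in $B_{\rho'}\times I$ for some $\rho'>\rho$. By \eqref{poi}, $v-v_{B_r}\in L^3(B_r\times I)$. Since $v$ vanishes on $B_\rho$, it follows that $v\in L^3(B_r\times I)$.

\emph{Step 1: an energy bound.}
Choose $r_0<\rho<r_1<r_2<r$ with $r_1=r_0^\theta r_2^{1-\theta}$ and $\theta>\frac12$. Take $\chi\in C_c^\infty(B_r)$ equal to $1$ near $\overline{B_{r_2}}$, and take $\ell$ small. The field $g=v-\mathcal Bv$ is harmonic near $\overline{B_{r_2}}$, so $g=\bar g$ there. Thus
\[
v=w+\overline{\mathcal Bv}+g\qquad\text{in }B_{r_2}.
\]
Lemma \ref{leb} gives $w\in L^\infty_{\rm loc}(I;L^2(B_{r_2}))$. The vorticity equation and $v\otimes v\in L^{3/2}$ give $\overline{\mathcal Bv}\in W^{1,3/2}(I;L^2(B_{r_2}))$.

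Next, $g=\bar v-\overline{\mathcal Bv}$ belongs to $L^3(I;L^2(B_{r_2}))$. On $B_{r_0}$ we have $\bar v=0$, so $g\in W^{1,3/2}(I;L^2(B_{r_0}))$. Applying \eqref{3b} to time increments, we find
\[
\|g(\cdot+s)-g\|_{L^p(0,1-s;L^2(B_{r_1}))}\le Cs^\theta,\qquad \frac1p=\frac{2\theta}3+\frac{1-\theta}3 .
\]
Since $\theta>\frac12$, we have $\theta>1/p$. The one-dimensional Besov embedding \cite{Si2} gives $g\in L^\infty(I;L^2(B_{r_1}))$. Therefore $v\in L^\infty_{\rm loc}(I;L^2(B_{r_1}))$.

\emph{Step 2: regularity at almost every time.}
A distributional pressure exists by de Rham's theorem. Mollify the equation in space and time, multiply by the mollified velocity, and remove the time mollification. Letting the space scale $\ell$ tend to zero, we get
\[
\langle\mathcal M,\phi\rangle=-2\lim_{\ell\to0}\iint R:\na(\phi\bar v).
\]
This limit is zero by \eqref{com} and \eqref{van}. So Theorem \ref{clm} applies in $B_{r_1}$.

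Let $t_0$ be a Lebesgue point of $t\mapsto\|\na v(t)\|^2_{L^2(B_r)}$. Then the hypothesis of Theorem \ref{clm} holds at $(x_0,t_0)$ for every $x_0\in B_{r_1}$. Fix $\rho'\in(\rho,r_1)$. Then $v$ is bounded near $\overline{B_{\rho'}}\times\{t_0\}$. By Serrin's interior regularity theorem \cite{Se}, so are all its spatial derivatives.

The vorticity now satisfies the hypotheses of Theorem \ref{ess}, so it vanishes in $B_{\rho'}\times\{t_0\}$. Thus $v(t_0)$ is harmonic in $B_{\rho'}$ and zero in $B_\rho$. Hence it is zero in $B_{\rho'}$, and this holds for a.e.\ $t_0$.
\end{proof}

Fix $0<a<b<c\le K$, $c_0>0$ and $0<\ell_0\le a$, and put $\kappa=(b-a)/(10b)$.

\begin{lemma}[Propagation of smallness]\label{ps}
For all $L,\delta>0$ there is $\delta'>0$ with the following property. Let $b\le|z|\le K$, $O=B(z,|z|-a)$ and $\ell_0\le\ell\le\kappa|z|$. Suppose that $v\in L^2(I;H^1(B_{2K}))$ vanishes on a fixed subset of $B_c$ of measure at least $c_0$, and solves the Navier--Stokes equations in $O\times I$ with force $F$. Put
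\begin{gather*}
X=\int_I\!\int_{B_{2K}}|\na v|^2+\int_I\!\int_O\Pi_{\ell_0}v,\qquad Z=\int_I\!\int_{B_c}|\na v|^2+\int_I\|F\|_{L^2(O)},\\
W=\int_I\!\int_{B(z,\kappa|z|)}|\na\bar v_\ell|^2 .
\end{gather*}
If $X\le L$ and $Z\le\delta'$, then $W\le\delta$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence $v_n$ with $X_n\le L$, $Z_n\to0$, $W_n>\delta$ and $z_n\to z$. By Poincar\'e's inequality, $v_n$ is bounded in $L^2(I;H^1(B_{2K}))$ and tends to zero in $L^2(B_c\times I)$. Since $|z|-a\ge10\kappa|z|$ and $a<c$, we can choose balls
\[
B(z,3\kappa|z|)\subset O_1\Subset O_2\Subset B(z,|z|-a)\qquad\text{with }O_1\cap B_c\neq\emptyset .
\]
Let $\chi\in C_c^\infty(B(z,|z|-a))$ equal $1$ on $O_2$.

The fields $\chi\curl v_n$ are bounded in $L^2_{t,x}$. By the vorticity equation, their time derivatives are bounded in $L^1(I;H^{-4})$. By \cite[Corollary 4]{Si1} they are precompact in $L^2(I;H^{-1})$. So, along a subsequence, $\mathcal Bv_n$ converges in $L^2(O_2\times I)$.

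The harmonic fields $v_n-\mathcal Bv_n$ are bounded in $L^2(O_2\times I)$ and converge in $L^2((O_1\cap B_c)\times I)$. Using \eqref{3b} along a chain of balls, and H\"older's inequality in time, we see that they converge in $L^2(O_1\times I)$.

Hence $v_n\to v$ strongly in $L^2(O_1\times I)$. The limit is an unforced solution and vanishes in $(O_1\cap B_c)\times I$. It has integrable flux by Fatou's lemma. Proposition \ref{uc} gives $v=0$. But then $W_n\le C\ell_0^{-2}\|v_n\|^2_{L^2(O_1\times I)}\to0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{s5}

\subsection{Dissipation outside the Kato layers}
Let $b=(a+c)/2$, and let $\kappa$ be as above. Choose a maximal disjoint family of balls $B(x_i,\kappa d(x_i)/4)$ with $x_i\in\om^{b\nu}$. Put $r_i=\kappa d(x_i)$ and $B_i=B(x_i,r_i)$. The balls $B_i$ cover $\om^{b\nu}$. The balls $5B_i$ lie in $\om^{a\nu}$ and have bounded overlap, and $d$ is comparable to $d(x_i)$ on $5B_i$ within a factor $2$.

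Fix a small $\eps$ and set $\lambda_i=\frac\eps4\lambda_\nu(x_i)$. Then $2\lambda_i\le\eps\lambda_\nu$ on $5B_i$, $\lambda_i\le C\eps r_i\le r_i$, and $\max_i\lambda_i\to0$ as $\nu\to0$. We apply Proposition \ref{ball} to $B_i$ with $\lambda=\lambda_i$. By bounded overlap and Hardy's inequality,
\[
\sum_iF_{B_i}\le C\F_\nu(\eps),\qquad \sum_iH_{B_i}\le C\nu\int_0^T\!\!\int_\om\frac{|u^\nu|^2}{d^2}\le C .
\]
By \eqref{Q}, the seminorm $(\sum_i\sigma_{B_i}(g)^2)^{1/2}$ is at most $C\|g\|_2$. For smooth $g$ it is also at most $C\max_i\lambda_i\|\na g\|_2$. So it tends to zero for each $g\in L^2$, and \eqref{data} gives $\sum_iE_{B_i}\to0$. Consequently, for every set $\mathcal I$ of indices,
\begin{equation}\label{sum}
\sum_{i\in\mathcal I}\D_\nu(B_i)\le C\sum_{i\in\mathcal I}\mathcal R_{B_i}+C\Big(\F_\nu(\eps)+A^{2/3}\F_\nu(\eps)^{2/3}+\frac1A+\eps^2\Big)+o(1)
\end{equation}
as $\nu\to0$. Here $C$ does not depend on $\eps$, $A$ or $\nu$.

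By \eqref{com}, H\"older's inequality and $|\Ga_h|\le Ch$,
\begin{equation}\label{far}
\begin{aligned}
\sum_{d(x_i)>K\nu}\mathcal R_{B_i}&\le C\eps^{-4/3}\Big(\nu^3\int_{\om^{K\nu/2}}\lambda_\nu^{-4}\,dx\Big)^{1/3}\F_\nu(\eps)^{2/3}\\
&\le C\eps^{-4/3}K^{(1-4\beta)/3}\F_\nu(\eps)^{2/3}.
\end{aligned}
\end{equation}
This is where $\beta>\frac14$ is used. The balls with $d(x_i)>K\nu$ cover $\om^{2K\nu}$ for large $K$. Insert \eqref{far} into \eqref{sum}, and let $\nu\to0$, $K\to\infty$, $\eps\to0$ and $A\to\infty$, in this order. This proves \eqref{loc}.

\subsection{Vanishing of the global dissipation}
Clearly $\D_\nu(\om)\to0$ implies \eqref{kato}. Conversely, assume \eqref{kato}. We claim that, for fixed $K\ge c$ and fixed small $\eps$,
\begin{equation}\label{near}
\lim_{\nu\to0}\sum_{d(x_i)\le K\nu}\mathcal R_{B_i}=0 .
\end{equation}
Since $\D_\nu(\om)\le\D_\nu(\Ga_{c\nu})+\sum_i\D_\nu(B_i)$, the theorem then follows from \eqref{sum}, \eqref{far} and \eqref{near}, with the same order of limits.

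In the proof of \eqref{near}, constants may depend on $K$ and $\eps$. There are at most $C\nu^{-2}$ indices in the sum. For each of them let $\xi_i\in\p\om$ be a point nearest to $x_i$. The balls $B(\xi_i,2K\nu)$ have bounded overlap. Cover $(0,T)$ by subintervals $(s_j,s_j+\nu)$, with overlap at most two. This gives at most $C\nu^{-3}$ cells $(i,j)$. For each cell put
\[
v(y,s)=u^\nu(\xi_i+\nu y,s_j+\nu s),\qquad F(y,s)=\nu f^\nu(\xi_i+\nu y,s_j+\nu s),
\]
and let $z=(x_i-\xi_i)/\nu$, $\ell=\lambda_i/\nu$ and $\ell_0=\eps a^\beta/4$.

The ball $\xi_i+\nu O$ lies in $\om^{a\nu}$, and $B(\xi_i,c\nu)\cap\om\subset\Ga_{c\nu}$. Since $\om$ is Lipschitz, $v$ vanishes on a subset of $B_c$ of measure at least some $c_0>0$. So we are in the setting of Lemma \ref{ps}. Sum over the cells and change variables. Using the Cauchy--Schwarz inequality for the force and \eqref{com} for $W$, we get
\begin{gather*}
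\nu^3\sum X\le C\big(\D_\nu(\om)+\F_\nu(\eps)\big)\le C,\qquad \nu^3\sum W^{3/2}\le C\F_\nu(\eps)\le C,\\
\nu^3\sum Z\le C\D_\nu(\Ga_{c\nu})+C\nu^{1/2}\|f^\nu\|_{L^1L^2}\to0 .
\end{gather*}
Given $L$ and $\delta$, call a cell bad if $X>L$ or $Z>\delta'$. By Chebyshev's inequality there are at most $\nu^{-3}(C/L+o(1))$ bad cells. We use Lemma \ref{ps} on the other cells and H\"older's inequality on the bad ones:
\[
\sum_{d(x_i)\le K\nu}\mathcal R_{B_i}\le\nu^3\sum W\le C\delta+C\big(L^{-1}+o(1)\big)^{1/3}.
\]
Since $L$ and $\delta$ are arbitrary, \eqref{near} follows. \qed

\subsection{Proof of Corollary \ref{cor}}
Choose $a\in(1,c)$, and $\beta>\frac14$ with $3\gamma<(1-\beta)(3\alpha-1)$. Let $h=2^k\nu$ with $k\ge0$. On the shell $\{ah<d\le2ah\}$ we have $\lambda_\nu\le C2^{k\beta}\nu$. So, for small $\eps$, all increments occurring in $\F_\nu(\eps)$ on this shell are taken within $\om^h$. Bounding the supremum in $\Pi$ by a sum over dyadic scales, we obtain from \eqref{bes}
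\[
\F_\nu(\eps)\le CM^3\sum_{k\ge0}(\eps2^{k\beta}\nu)^{3\alpha-1}(2^k\nu)^{1-3\alpha}2^{3k\gamma}\le CM^3\eps^{3\alpha-1}.
\]
Thus \eqref{H} holds. For $\gamma=0$, Lemma \ref{cpt} gives the convergence. \qed

\section{Uniformly regular solutions}\label{s6}

In this section $\om$ is a bounded $C^2$ domain, $\mathcal V=H\cap W^{1,3}(\om)$, and $\mathbb P$ is the Leray projector. We recall that $\mathbb P$ is bounded on $L^3$ and on $W^{1,3}$, and that the Neumann problem satisfies $W^{2,p}$ estimates for $1<p<\infty$ \cite{Ga,Gr}. We also use the trace inequality
\begin{equation}\label{tr}
\|g\|_{L^3(\p\om)}+\eps^{-1/3}\|g\|_{L^3(\Ga_\eps)}\le C\|g\|_3^{2/3}\|g\|_{W^{1,3}}^{1/3}.
\end{equation}

\begin{proposition}\label{ons}
Let $u\in C_w([0,T];H)$ be a weak solution of \eqref{eu} with $f\in L^1(0,T;L^2)$. Assume that $\int_0^T\|\delta_yu\|^3_{L^3(\om\cap(\om-y))}dt\le|y|\varpi(|y|)$, with $\varpi$ as in Theorem \ref{B}. Then \eqref{bal} holds, and $u$ has a pressure in $L^1(0,T;L^{3/2}(\om))$.
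\end{proposition}

\begin{proof}
Integrating the hypothesis in $y$ shows that $u\in L^3(\om\times(0,T))$.

\emph{Step 1: a symmetric regularization.}
Let $K_h$ be the $L^1$-normalized dilate of $(1+|x|^2)^{-5}$ at scale $h\le1$, so that $|\na K_h|\le CK_h/h$. We use the Favre average with density $1_\om$:
\[
m=K_h*1_\om,\qquad \tilde g=\frac{K_h*(1_\om g)}m,\qquad J_hg=(K_h*\tilde g)|_\om .
\]
The operator $J_h$ has the symmetric kernel $k(x,y)=\int K_h(x-z)K_h(y-z)m(z)^{-1}dz$. It satisfies $\int_\om k(x,y)\,dy=1$ and $|\na_xk|\le Ck/h$.

For $y\in\om$ we have $|\om\cap B(y,h)|\ge h^3/C$, and hence $K_h(y-z)\le Ch^{-3}m(z)$. Since one of $|x-z|$ and $|y-z|$ is at least $|x-y|/2$, this gives $k\le Ch^{-3}(1+|x-y|/h)^{-7}$ on $\om\times\om$. Therefore
\[
\Theta_h(t):=\Big(\int_\om\!\int_\om k(x,y)|u(x)-u(y)|^3\Big)^{1/3}+h\|u\|_3\qquad\text{satisfies}\qquad\int_0^T\Theta_h^3\,dt=o(h).
\]
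Write $\varphi=\varphi_h=\mathbb PJ_hu=J_hu-\na\pi$, where $\pi$ has zero mean. We claim that
\begin{equation}\label{app}
\|u-\varphi\|_3+h\|\varphi\|_{W^{1,3}}+\|\na\pi\|_3+h\|\na^2\pi\|_3+h^{-1}\|\pi\|_3\le C\Theta_h .
\end{equation}
The first four bounds follow from $\|J_hu-u\|_3+h\|J_hu\|_{W^{1,3}}\le C\Theta_h$ and the boundedness of $\mathbb P$. For the last one, take $g\in L^{3/2}$ with zero mean and solve $-\Delta\chi=g$, $\p_n\chi=0$. By the symmetry of $k$,
\[
\int_\om\pi g=\int_\om(J_hu-u)\cdot\na\chi=-\frac12\int_\om\!\int_\om k\,\big(u(x)-u(y)\big)\cdot\big(\na\chi(x)-\na\chi(y)\big).
\]
This is at most $Ch\Theta_h\|\chi\|_{W^{2,3/2}}\le Ch\Theta_h\|g\|_{3/2}$.

\emph{Step 2: test fields that slip.}
We show that, for all $\phi\in\mathcal V$ and $s<t$,
\begin{equation}\label{slip}
\langle u(t)-u(s),\phi\rangle=\int_s^t\!\!\int_\om u\otimes u:\na\phi+f\cdot\phi .
\end{equation}
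Let $\theta_\eps=\theta(d/\eps)$ be a cut-off that vanishes near $\p\om$ and equals $1$ on $\om^\eps$. Since $\phi\cdot\na d$ has zero trace, Hardy's inequality gives
\begin{equation}\label{har}
\|\phi\cdot\na\theta_\eps\|_3\le C\|\phi\|_{W^{1,3}},\qquad \lim_{\eps\to0}\|\phi\cdot\na\theta_\eps\|_3=0 .
\end{equation}
By Bogovski\u{\i}'s theorem \cite{Ga}, there are $\psi_\eps\to0$ in $W_0^{1,3}$ with $\dv\psi_\eps=\phi\cdot\na\theta_\eps$. The field $\theta_\eps\phi-\psi_\eps$ is a $W^{1,3}$ limit of admissible test fields. So \eqref{slip} follows once we show that $\Lambda_\eps(u,u)\to0$, where
\[
\Lambda_\eps(v,v')=\int_0^T\Big|\int_\om(v\cdot\na\theta_\eps)(v'\cdot\phi)\Big|\,dt .
\]
Let $h_j=2^{-j}$, $v_0=\varphi_{h_0}$, and $v_j=\varphi_{h_j}-\varphi_{h_{j-1}}$ for $j\ge1$. Then $u=\sum_jv_j$. With all norms taken in $L^3$ in time, \eqref{app} gives
\[
\|v_j\|_3+h_j\|v_j\|_{W^{1,3}}\le N_jh_j^{1/3},\qquad N_j\to0 .
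\]
Put $s_j=h_j/\eps$. By \eqref{tr} and \eqref{har},
\[
\|v_j\|_{L^3(\Ga_\eps)}\le CN_j\eps^{1/3}\min\{1,s_j^{1/3}\},\qquad \|v_j\cdot\na\theta_\eps\|_3\le CN_j\eps^{-2/3}\min\{s_j^{1/3},s_j^{-2/3}\},
\]
and $\|\phi\|_{L^3(\Ga_\eps)}\le C\eps^{1/3}$. H\"older's inequality yields
\[
\Lambda_\eps(v_i,v_j)\le CN_iN_j\min\{s_i^{1/3},s_i^{-2/3}\}\min\{1,s_j^{1/3}\}.
\]
Since $v_i\in H$, the inner integral also equals $\int_\om(1-\theta_\eps)\,v_i\cdot\na(v_j\cdot\phi)$. By \eqref{tr} this gives
\[
\Lambda_\eps(v_i,v_j)\le C\eps^{1/3}\|v_i\|_{L^3(\Ga_\eps)}\|v_j\|_{W^{1,3}}\le CN_iN_j\min\{1,s_i^{1/3}\}\,s_j^{-2/3}.
\]
Taking the better of the two bounds for each pair $(i,j)$, we arrive at
\[
\Lambda_\eps(u,u)\le C\Big(\sum_jN_j\min\{s_j,s_j^{-1}\}^{1/3}\Big)^2\to0\qquad\text{as }\eps\to0 .
\]

\emph{Step 3: the energy flux.}
The operator $\mathbb PJ_h$ is symmetric on $H$ and compact from $H$ to $\mathcal V$. So $t\mapsto\varphi(t)$ is continuous in $\mathcal V$. Test \eqref{slip} with $\varphi(s)+\varphi(t)$, sum over a partition, and refine it. We obtain
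\begin{equation}\label{eh}
\frac12\big[\langle J_hu,u\rangle\big]_0^t=\int_0^t\!\!\int_\om u\otimes u:\na J_hu-u\otimes u:\na^2\pi+f\cdot\varphi .
\end{equation}
Since $u\in H$, we have $\dv(m\tilde u)=0$ in $\mathbb R^3$. Hence
\[
\int_\om u\otimes u:\na J_hu=\int_{\mathbb R^3}m\,\big(\widetilde{u\otimes u}-\tilde u\otimes\tilde u\big):\na\tilde u .
\]
At a point $z$, the bracket is bounded by the Favre average of $|u-\tilde u(z)|^2$. Likewise, $|\na\tilde u(z)|$ is bounded by $C/h$ times the Favre average of $|u-\tilde u(z)|$. By Jensen's inequality the integral is at most $C\Theta_h^3/h$.

For the second term let $e=u-\varphi\in H$. Using $\int e\cdot\na(\varphi\cdot\na\pi)=0$ and $\int\varphi\cdot\na(\varphi\cdot\na\pi)=0$, we find
\[
\int_\om u\otimes u:\na^2\pi=\int_\om e\otimes e:\na^2\pi-2(e\cdot\na\varphi)\cdot\na\pi-(\varphi\cdot\na\varphi)\cdot\na\pi .
\]
By \eqref{app}, the first two terms contribute at most $C\Theta_h^3/h$.

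For a tangent field $v\in C^1(\overline\om)$, the field $v\cdot\na v-v\dv v$ has divergence $\p_iv_j\p_jv_i-(\dv v)^2$ and normal trace $-v\cdot(v\cdot\na n)$. Such fields $v$ are dense among tangent $W^{1,3}$ fields. Integrating by parts and using \eqref{tr} and \eqref{app}, we get
\[
\Big|\int_\om(\varphi\cdot\na\varphi)\cdot\na\pi\Big|\le C\int_\om|\pi||\na\varphi|^2+C\int_{\p\om}|\pi||\varphi|^2\le C\frac{\Theta_h^3}h+C\|u\|_3^{4/3}\Theta_h^{5/3}.
\]
All these bounds tend to zero in $L^1(0,T)$. Since $J_h$ tends strongly to the identity on $L^2$, letting $h\to0$ in \eqref{eh} gives \eqref{bal}.

Finally, define $P(t)\in L^{3/2}$, with zero mean, by
\[
\int_\om P\Delta\chi=-\int_\om u\otimes u:\na^2\chi+f\cdot\na\chi\qquad\text{for all }\chi\in W^{2,3}\text{ with }\p_n\chi=0 .
\]
Any $\phi\in C_c^\infty(\om)$ splits as $\mathbb P\phi+\na\chi$ with such a $\chi$. So \eqref{slip} shows that $P$ is a pressure for $u$.
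\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{cpt}, every subsequence has a further subsequence converging to a weak Euler solution $u$. By \eqref{c0}, this limit satisfies the hypothesis of Proposition \ref{ons}. Thus \eqref{bal} holds, and $u\in C([0,T];H)$.

We conclude with a standard argument; see \cite{BBT}. The right side of \eqref{ei} tends to $\frac12\|u(t)\|_2^2$, and $\langle u^\nu(t),u(t)\rangle\to\|u(t)\|_2^2$. Both limits are uniform in $t$. Hence
\[
\sup_{t\le T}\Big(\frac12\|u^\nu(t)-u(t)\|_2^2+\nu\int_0^t\|\na u^\nu\|_2^2\Big)\to0 .
\]
As the subsequence was arbitrary, $\D_\nu(\om)\to0$ along the whole sequence.
\end{proof}

\section{Dissipation beyond the Kato layer}\label{s7}

We now prove Theorem \ref{C}. Write $x=(x',z)$ with $x'=(x_1,x_2)\in\T^2$. The flow consists of opposing vertical streams that become finer as they approach the wall $z=0$. In a last slab they are brought to rest by Taylor dispersion \cite{Ta}. The refinement is inspired by the use of mixing in \cite{BDL}, with $z$ in the role of time, and by the branching flows of \cite{Ku}.

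The streams have the profile $G=\Psi'$, where
\[
\Psi(X)=-\sin X-\frac1{16}\sin2X,\qquad k(X)=\frac{7-\cos^2X}{12(2+\cos X)}>0 .
\]
A direct computation gives $kG'=\frac1{32}(9\sin X-\frac13\sin3X)$, and hence
\begin{equation}\label{prof}
G^2-\Psi G'-\frac{65}{64}=\frac{9\cos X-\cos3X}{32}=(kG')',\qquad \int_\T kG'^2=\frac{9\pi}{32}.
\end{equation}
For $\xi\in\mathbb Z^2$ let $U_\xi=(0,0,G(\xi\cdot x'))$. This is a steady Euler flow with constant pressure.

\begin{lemma}[Refinement]\label{ref}
Let $\xi\ne\xi'$ share a component $M\ge1$, and let $h,\delta>0$. In a slab of height $h$ there is a smooth divergence-free field $u$, equal to $U_\xi$ near the top and to $U_{\xi'}$ near the bottom, such that
\[
|u|\le C+\frac C{Mh},\qquad |u\cdot\na u|\le\frac C{Mh^2}+\frac Ch\,1_E(x'),\qquad |E|\le C\delta .
\]
The constant $C$ is absolute.
\end{lemma}

\begin{proof}
By symmetry assume $\xi_1=\xi_1'=M$. Let $\vartheta(x_2)\in[0,2\pi)$ be congruent to $(\xi_2'-\xi_2)x_2$ modulo $2\pi$. Let $\chi\in C_c^\infty((0,2\pi);[0,1])$ equal $1$ outside a set of measure $\delta$. Let $s(z)\in[0,1]$ pass from $0$ near the top to $1$ near the bottom, with $|s'|\le C/h$ and $|s''|\le C/h^2$. Put $u=M^{-1}(-\p_z\psi,0,\p_1\psi)$, where
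\[
\psi=\chi(\vartheta)\Psi(\xi\cdot x'+s\vartheta)+\big(1-\chi(\vartheta)\big)\big[(1-s)\Psi(\xi\cdot x')+s\Psi(\xi'\cdot x')\big].
\]
This field is smooth and has the required end values. Since $u_2=0$, no $x_2$-derivative occurs in $u\cdot\na u$. Each $M^{-1}\p_1$ costs a factor $C$, and each $\p_z$ a factor $C/h$. Thus $|u_1|\le C/(Mh)$, $|u\cdot\na u_1|\le C/(Mh^2)$ and $|u\cdot\na u_3|\le C/h$. Where $\chi(\vartheta)=1$, both $\psi$ and $u_3$ are functions of the same phase, so $u\cdot\na u_3=0$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
\emph{Step 1: the limit flow.}
Let $M_n\ge8^n$ be a strictly increasing sequence of integers, to be specified in Step 2. In the slab $2^{-n-1}\le z\le2^{-n}$, $n\ge1$, apply Lemma \ref{ref} three times with $\delta=2^{-n^2}$, along
\[
(M_n,0)\to(M_n,M_n)\to(M_{n+1},M_n)\to(M_{n+1},0).
\]
For $z\ge\frac12$ take $u=M_1^{-1}(-\p_z\psi,0,\p_1\psi)$ with $\psi=s(z)\Psi(M_1x_1)$. Here $s=1$ near $z=\frac12$ and $s=0$ for $z\ge\frac34$.

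The resulting field $u$ is smooth for $z>0$ and bounded by an absolute constant. The norm of $f:=u\cdot\na u$ in $L^p$ of the $n$th slab is at most $C(2^{-n}+2^{n-n^2/p})$. So $f\in L^p(\om)$ for all $p<\infty$.

\emph{Step 2: the dissipative slab.}
Let $N\ge2$, $L=2^{-N-1}$ and $M=M_N$. Choose $\varsigma\in C_c^\infty(L,2L)$ with $\int\varsigma^2=1$ and $|\varsigma|\le CL^{-1/2}$, and put $\zeta(z)=\int_0^z\varsigma^2$. For a small $\mu>0$ and a large integer $m$, set
\begin{gather*}
X=Mx_1,\qquad Y=mx_2,\qquad \nu=(\mu m)^{-2},\qquad B=\varsigma(z)\sqrt{2k(X)},\\
g_1=-BG'\sin Y,\qquad g_2=-\tfrac18B^2G''\cos2Y .
\end{gather*}
For $z\ge2L$ let $u^N=u$. For $z\le2L$ let $u^N=(V_1/M,\,V_2/m,\,V_3)$, where
\begin{align*}
V_1&=-\zeta'\Psi+\mu^{-1}B\sin Y,\\
V_2&=\mu^{-1}\p_XB\,\cos Y-\int_0^Y\p_z\big(\zeta(\mu g_1+\mu^2g_2)\big)\,dY',\\
V_3&=\zeta\,(G+\mu g_1+\mu^2g_2).
\end{align*}
This field is smooth, periodic and divergence-free, and it vanishes for $z\le L$. Let $P^N=-\frac{65}{128}\zeta^2$ and $f^N=u^N\cdot\na u^N+\na P^N-\nu\Delta u^N$.

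In the slab we have $u^N\cdot\na=V_1\p_X+V_2\p_Y+V_3\p_z$ and $\nu\p_2^2=\mu^{-2}\p_Y^2$. Neither operator involves $M$ or $m$. With error terms depending only on $N$,
\begin{align*}
u^N\cdot\na V_3&=\zeta\Big[\frac{BG'\sin Y}\mu+\zeta'(G^2-\Psi G')+B\sin Y\,\p_Xg_1+\p_XB\cos Y\,\p_Yg_1\Big]+O(\mu),\\
\mu^{-2}\p_Y^2V_3&=\zeta\Big[\frac{BG'\sin Y}\mu+\frac12B^2G''\cos2Y\Big].
\end{align*}
Moreover,
\[
B\sin Y\,\p_Xg_1+\p_XB\cos Y\,\p_Yg_1=-\zeta'(kG')'+\tfrac12B^2G''\cos2Y .
\]
By \eqref{prof}, all terms of order $\mu^{-1}$ and of order $1$ cancel in the vertical force. Therefore, in the slab,
\[
|f^N|\le C_N\mu+C_{N,\mu}\Big(\frac1M+\frac1m\Big)+\nu\,|(\p_1^2+\p_z^2)u^N| ,
\]
and $(\p_1^2+\p_z^2)u^N$ is bounded independently of $m$.

We now choose the parameters. First take $\mu$ so small that $C_N\mu\le1/N$ and $\mu|\varsigma|\le1$. Next take $M_N\ge\mu^{-2}$ so large that $C_{N,\mu}/M_N\le1/N$ and $|V_1|\le M_N$. These choices do not depend on $m$, and they fix $u$. Finally take $m$ so large that $\nu_N:=\nu\le L^N$, that $|V_2|\le m$, that $|f^N|\le3/N$ in the slab, and that $\nu|\Delta u|\le1/N$ for $z\ge2L$. Since $f^N=f-\nu\Delta u$ for $z\ge2L$, properties (1)--(3) follow.

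\emph{Step 3: dissipation and flux.}
The fields $\p_Yg_1$ and $\p_Yg_2$ are orthogonal in $Y$. So, by \eqref{prof},
\[
\nu\|\na u^N\|_2^2\ge\int_L^{2L}\!\!\int_{\T^2}\zeta^2|\p_Yg_1|^2=2\pi\int_L^{2L}\zeta^2\zeta'\,dz\int_\T kG'^2=\frac{3\pi^2}{16}.
\]
This is (5).

In the slab, $|\p_2u_3^N|+|\p_2u_1^N|\le Cm\mu|\varsigma|\le C(\nu L)^{-1/2}$, because $M\ge\mu^{-2}$. All other first derivatives in the slab, and $\na u$ for $z\ge2L$, are bounded independently of $m$. Increasing $m$, we may thus assume that $|\na u^N|\le C(\nu L)^{-1/2}$ in the slab, that $|\na u^N|\le\nu^{-1/2}$ elsewhere, and that $\nu^{3/4}\le L/2$.

Take $\beta=\frac14$ and $\eps\le1$. Then $\lambda_\nu^2=\nu^{3/2}d^{1/2}$. Since $\Pi_\lambda u^N(x)\le\lambda^2\sup_{B(x,\lambda)}|\na u^N|^3$, we conclude that
\[
\F_\nu(\eps)\le CT\eps^2\nu^{3/2}\big(L^{3/2}(\nu L)^{-3/2}+\nu^{-3/2}\big)\le CT\eps^2 .
\]
This proves (4).
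\end{proof}

\begin{thebibliography}{99}
\bibitem{BBT} C. Bardos, D. W. Boutros and E. S. Titi, \emph{On the absence of anomalous dissipation for the Navier--Stokes equations with Navier boundary conditions: a sufficient condition}, arXiv:2509.12432.
\bibitem{BT} C. Bardos and E. S. Titi, \emph{Onsager's conjecture for the incompressible Euler equations in bounded domains}, Arch. Ration. Mech. Anal. 228 (2018).
\bibitem{BTW} C. Bardos, E. S. Titi and E. Wiedemann, \emph{Onsager's conjecture with physical boundaries and an application to the vanishing viscosity limit}, Comm. Math. Phys. 370 (2019).
\bibitem{BDL} E. Bru\`e and C. De Lellis, \emph{Anomalous dissipation for the forced 3D Navier--Stokes equations}, Comm. Math. Phys. 400 (2023).
\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, \emph{Partial regularity of suitable weak solutions of the Navier--Stokes equations}, Comm. Pure Appl. Math. 35 (1982).
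\bibitem{CLM} D. Chamorro, P.-G. Lemari\'e-Rieusset and K. Mayoufi, \emph{The role of the pressure in the partial regularity theory for weak solutions of the Navier--Stokes equations}, Arch. Ration. Mech. Anal. 228 (2018); arXiv:1602.06137.
\bibitem{CLW} R. M. Chen, Z. Liang and D. Wang, \emph{A Kato-type criterion for vanishing viscosity near Onsager's critical regularity}, Arch. Ration. Mech. Anal. 246 (2022); arXiv:2007.12746.
\bibitem{CCFS} A. Cheskidov, P. Constantin, S. Friedlander and R. Shvydkoy, \emph{Energy conservation and Onsager's conjecture for the Euler equations}, Nonlinearity 21 (2008).
\bibitem{CET} P. Constantin, W. E and E. S. Titi, \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. 165 (1994).
\bibitem{DDII} L. De Rosa, T. D. Drivas, M. Inversi and P. Isett, \emph{Intermittency and dissipation regularity in turbulence}, arXiv:2502.10032.
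\bibitem{DI} L. De Rosa and M. Inversi, \emph{Dissipation in Onsager's critical classes and energy conservation in $BV\cap L^\infty$ with and without boundary}, arXiv:2307.09189.
\bibitem{DN} T. D. Drivas and H. Q. Nguyen, \emph{Onsager's conjecture and anomalous dissipation on domains with boundary}, SIAM J. Math. Anal. 50 (2018).
\bibitem{DR} J. Duchon and R. Robert, \emph{Inertial energy dissipation for weak solutions of incompressible Euler and Navier--Stokes equations}, Nonlinearity 13 (2000).
\bibitem{ESS} L. Escauriaza, G. Seregin and V. \v Sver\'ak, \emph{$L_{3,\infty}$-solutions of the Navier--Stokes equations and backward uniqueness}, Russian Math. Surveys 58 (2003).
\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}, 2nd ed., Springer, 2011.
\bibitem{Gr} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.
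\bibitem{Hu1} K. M. Huynh, \emph{Hodge-theoretic analysis on manifolds with boundary, heatable currents, and Onsager's conjecture in fluid dynamics}, arXiv:1907.05360.
\bibitem{Hu2} K. M. Huynh, \emph{Construction of the Hodge--Neumann heat kernel, local Bernstein estimates, and Onsager's conjecture in fluid dynamics}, arXiv:2010.14762.
\bibitem{Kato} T. Kato, \emph{Remarks on zero viscosity limit for nonstationary Navier--Stokes flows with boundary}, in Seminar on Nonlinear Partial Differential Equations, Springer, 1984.
\bibitem{Ku} A. Kumar, \emph{Three dimensional branching pipe flows for optimal scalar transport between walls}, Nonlinearity 37 (2024).
\bibitem{RRS} J. C. Robinson, J. L. Rodrigo and J. W. D. Skipper, \emph{Energy conservation for the Euler equations on $\mathbb T^2\times\mathbb R_+$ for weak solutions defined without reference to the pressure}, arXiv:1806.00290.
\bibitem{Se} J. Serrin, \emph{On the interior regularity of weak solutions of the Navier--Stokes equations}, Arch. Ration. Mech. Anal. 9 (1962).
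\bibitem{Si1} J. Simon, \emph{Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl. 146 (1987).
\bibitem{Si2} J. Simon, \emph{Sobolev, Besov and Nikolskii fractional spaces: imbeddings and comparisons for vector valued spaces on an interval}, Ann. Mat. Pura Appl. 157 (1990).
\bibitem{Ta} G. I. Taylor, \emph{Dispersion of soluble matter in solvent flowing slowly through a tube}, Proc. Roy. Soc. A 219 (1953).
\bibitem{Va} A. Vasseur, \emph{Higher derivatives estimate for the 3D Navier--Stokes equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010).
\end{thebibliography}

\end{document}
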